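# A short proof of the Marciszewski–Sobota theorem on filters with the bounded Josefson–Nissenzweig property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marciszewski and Sobota proved that the space $N_F$ of a free filter $F$ on $\omega$ has the bounded Josefson–Nissenzweig property if and only if the dual ideal is Katětov below the density zero ideal. Equivalently, the dual ideal is contained in a density ideal, or in a non-pathological ideal. We prove the full equivalence in about a page, directly from the definitions. The proof rests on one choice of signs and one rounding of weights.

## 1. The theorem

We use the definitions of [MS]. Ideals on $\omega$ are proper and contain all finite sets. We identify $n\in\omega$ with $\{0,\dots,n-1\}$, so $A\setminus n=\{x\in A:x\ge n\}$.

Let $F$ be a free filter on $\omega$ and let $I=\{\omega\setminus A:A\in F\}$ be its dual ideal. In the space $N_F=\omega\cup\{p\}$, the points of $\omega$ are isolated, and the neighbourhoods of $p$ are the sets $A\cup\{p\}$ with $A\in F$. Thus $f\colon N_F\to\mathbb R$ is continuous if and only if
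$$
A_{f,\varepsilon}:=\{x\in\omega:|f(x)-f(p)|>\varepsilon\}\in I\qquad\text{for all }\varepsilon>0 .
$$
In particular, every function that vanishes outside a member of $I$ is continuous.

The space $N_F$ has the *bounded Josefson–Nissenzweig property* (BJNP) if it carries finitely supported signed measures $\mu_n$ such that $\|\mu_n\|=1$ and $\mu_n(f)\to0$ for every bounded continuous $f$. Here $|\mu|$ is the variation of $\mu$, $\|\mu\|=|\mu|(N_F)$, and $\mu(f)=\int f\,d\mu$.

A *submeasure* is a monotone subadditive map $\varphi\colon\mathcal P(\omega)\to[0,\infty]$ that vanishes at $\emptyset$ and is finite on singletons. It is *lower semicontinuous* (lsc) if $\varphi(A)$ is the supremum of $\varphi(E)$ over finite $E\subseteq A$. Put
$$
\operatorname{Exh}(\varphi)=\{A\subseteq\omega:\varphi(A\setminus n)\to0\}.
$$

- A *density ideal* is an ideal $\operatorname{Exh}(\varphi)$ with $\varphi=\sup_n\nu_n$, where the $\nu_n$ are non-negative measures on $\omega$ with pairwise disjoint finite supports.
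- A *non-pathological ideal* is an ideal $\operatorname{Exh}(\varphi)$, where $\varphi$ is an lsc submeasure that is the pointwise supremum of the non-negative measures $\lambda\le\varphi$.

Let $D_k=[2^k,2^{k+1})\cap\omega$ and $d_k(A)=2^{-k}|A\cap D_k|$. The ideal of sets of asymptotic density zero is
$$
\mathcal Z=\{A\subseteq\omega:d_k(A)\to0\}.
$$
We write $I\le_K\mathcal Z$ if there is $h\colon\omega\to\omega$ such that $h^{-1}[A]\in\mathcal Z$ for all $A\in I$.

**Theorem** (Marciszewski–Sobota [MS, Theorem C]). *For every free filter $F$ on $\omega$, with dual ideal $I$, the following are equivalent.*

1. *$N_F$ has the BJNP.*
2. *$I$ is contained in a density ideal.*
3. *$I$ is contained in a non-pathological ideal.*
4. *$I\le_K\mathcal Z$.*

## 2. Earlier work and what is new

The simplest earlier proof of the whole theorem that I know of is the one in [MS]. It has four stages.

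**(a) Disjoint supports.** Every Tychonoff space with the BJNP has a disjointly supported witnessing sequence. This is imported from Marciszewski, Sobota and Zdomskyy [MSZ, §4]. Their proof uses a subsequence splitting lemma, a lower bound on the norms of the disjoint parts, and differences of consecutive parts. A version for compact spaces is in [KSZ].

**(b) Positive measures.** By (a), discrete spaces fail the BJNP. An argument by contradiction then gives a description of all witnessing sequences on $N_F$ [MS, Proposition 5.3]. A second use of (a) gives a characterization by probability measures [MS, Theorem B].

**(c) The equivalence of (1)–(3).** This uses (b), the monotonicity of the BJNP in the Katětov order [MS, §5.5], and a construction of disjointly supported probability measures from a submeasure [MS, Theorem 6.2].

**(d) Condition (4).** This is added by citing the result of Hernández-Hernández and Hrušák that every density ideal is Katětov below $\mathcal Z$ [HH, Proposition 3.6].

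Żuchowski [Ż, §§3–4] later followed the same plan for the related Nikodym property. He obtains disjoint supports directly on $N_F$, by discarding initial segments and then cancelling the mass at $p$ in two cases. A separate argument by contradiction then controls the variations. Filipów and Tryba [FT, §13] restate the characterization in terms of matrix ideals, relying on [MS].

**The contribution of this paper is the proof.** It is the single cycle (1)⇒(2)⇒(3)⇒(4)⇒(1). It uses no auxiliary lemma, cited theorem, compactness argument or case distinction. Two changes make this possible.

- We do not convert the given sequence into a disjointly supported witnessing sequence, so the mass at $p$ never has to be cancelled. One sign function, fixed in advance, controls the variations on all members of $I$. Inequality (B) below replaces stages (a) and (b).
- We pass directly from a non-pathological submeasure to a Katětov map. Starting with twice the mass we need and rounding down gives a bound with no error term, and requires no disjointness. Inequality (C) below replaces the constructions in (c) and the citation in (d). It also reproves the cited result.

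The underlying devices are classical. Choosing signs on successive blocks is the gliding hump from the usual proof of Schur's theorem on $\ell_1$, and the same choice of subsequence is the first step of Żuchowski's argument. Replacing weights by frequencies is a familiar way to compare density ideals (cf. [Fa, §1.13]). The implication (3)⇒(4) is also known from Hrušák's work on the measure dichotomy [Hr]. None of these results is used below.

## 3. Proof of the theorem

### (1)⇒(2)

Let $(\mu_n)$ witness the BJNP. Since $\mu_n(\{p\})=\mu_n(\mathbf 1)-\mu_n(\omega)$, we have
$$
1=|\mu_n|(\omega)+|\mu_n(\{p\})|\le 2|\mu_n|(\omega)+|\mu_n(\mathbf 1)| .
$$
As $\mu_n(\mathbf 1)\to0$, it follows that $\liminf_n|\mu_n|(\omega)\ge\frac12$.

Indicators of points of $\omega$ are continuous, so $|\mu_n|([0,m))\to0$ for each fixed $m$. After passing to a subsequence, we therefore have integers $0=m_0<m_1<\cdots$ with
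$$
|\mu_n|([0,m_n))\le2^{-n}
\qquad\text{and}\qquad
\omega\cap\operatorname{supp}\mu_n\subseteq[0,m_{n+1}).
\tag{A}
$$
(Given $m_n$, take a late enough term as $\mu_n$, and then take $m_{n+1}$ large enough.)

Let $\nu_n$ be the restriction of $|\mu_n|$ to $[m_n,m_{n+1})$. By (A), $\liminf_n\nu_n(\omega)\ge\frac12$. Define $s\colon N_F\to\{-1,0,1\}$ by $s(p)=0$ and
$$
s(x)=\operatorname{sgn}\mu_n(\{x\})\qquad\text{for }x\in[m_n,m_{n+1}).
$$
If $A\in I$, then $s\mathbf 1_A$ is bounded and continuous. Hence, by (A),
$$
\nu_n(A)=\mu_n\big(s\mathbf 1_{A\setminus m_n}\big)\le\mu_n(s\mathbf 1_A)+2^{-n}\longrightarrow0 .
\tag{B}
$$

Put $\varphi=\sup_n\nu_n$. For every $A\subseteq\omega$ we have $\varphi(A\setminus m_n)=\sup_{j\ge n}\nu_j(A)$, so $\operatorname{Exh}(\varphi)=\{A:\nu_n(A)\to0\}$. Thus $\omega\notin\operatorname{Exh}(\varphi)$, and $\operatorname{Exh}(\varphi)$ is a density ideal containing $I$.

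### (2)⇒(3)

The submeasure $\sup_n\nu_n$ defining a density ideal is lsc and is a supremum of measures. So every density ideal is non-pathological.

### (3)⇒(4)

Let $I\subseteq\operatorname{Exh}(\varphi)$, with $\varphi$ as in the definition of a non-pathological ideal. Since $\omega\notin\operatorname{Exh}(\varphi)$, we may multiply $\varphi$ by a positive constant so that $\varphi(\omega\setminus n)>2$ for all $n$. For each $n$, choose a finite set $E_n\subseteq\omega\setminus n$ with $\varphi(E_n)>2$, and then a non-negative measure $\lambda_n\le\varphi$ with $\lambda_n(E_n)>2$.

Choose $k_0<k_1<\cdots$ with $2^{k_n}\ge|E_n|$. For $k_n\le k<k_{n+1}$ we have
$$
\sum_{x\in E_n}\big\lfloor2^k\lambda_n(\{x\})\big\rfloor\ \ge\ 2^{k+1}-|E_n|\ \ge\ 2^k=|D_k| .
$$
We can therefore define $h$ on $D_k$, with values in $E_n$, so that each $x\in E_n$ is taken at most $2^k\lambda_n(\{x\})$ times. Put $h=0$ on the remaining finite set $[0,2^{k_0})$. Then, for every $A\subseteq\omega$,
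$$
d_k(h^{-1}[A])\le\lambda_n(A\cap E_n)\le\varphi(A\setminus n)
\qquad(k_n\le k<k_{n+1}).
\tag{C}
$$
As $k\to\infty$, also $n\to\infty$. For $A\in I$ the right side tends to $0$, so $h^{-1}[A]\in\mathcal Z$.

### (4)⇒(1)

Let $h$ witness $I\le_K\mathcal Z$, and put
$$
\mu_k=2^{-k-1}\sum_{j\in D_k}\big(\delta_{h(j)}-\delta_p\big).
$$
These measures are finitely supported, and $\|\mu_k\|=1$ because $h(j)\ne p$. For bounded continuous $f$ and $\varepsilon>0$,
$$
|\mu_k(f)|\le\varepsilon/2+\|f\|_\infty\,d_k\big(h^{-1}[A_{f,\varepsilon}]\big).
$$
The last term tends to $0$ because $A_{f,\varepsilon}\in I$. Hence $\mu_k(f)\to0$. ∎

## 4. Consequences

The proof of the theorem is complete. We add short derivations of the probability characterization in [MS] and of the two applications stated in its abstract.

**Corollary 1** ([MS, Theorem B]). *$N_F$ has the BJNP if and only if there are finitely supported probability measures $\pi_n$ on $\omega$ with $\pi_n(A)\to1$ for every $A\in F$. Their supports can be taken pairwise disjoint.*

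*Proof.* If $N_F$ has the BJNP, take the measures $\nu_n$ from (B), discard the finitely many that are zero, and put $\pi_n=\nu_n/\nu_n(\omega)$. Since $\liminf_n\nu_n(\omega)\ge\frac12$, these measures are as required.

Conversely, given such $\pi_n$, every bounded continuous $f$ satisfies
$$
|\pi_n(f)-f(p)|\le\varepsilon+2\|f\|_\infty\,\pi_n(A_{f,\varepsilon})
$$
for all $\varepsilon>0$. So $\pi_n(f)\to f(p)$, and the measures $\frac12(\pi_n-\delta_p)$ witness the BJNP. ∎

Let $C_p^*(X)$ be the space of bounded continuous real functions on $X$, and let $(c_0)_p$ be the space of real null sequences, both with the pointwise topology. A Banach space is *Grothendieck* if every weak\* null sequence in its dual is weakly null.

**Corollary 2** ([MS]). *Suppose that $I\le_K\mathcal Z$ and that $N_F$ is a subspace of a Tychonoff space $X$. Then $C_p^*(X)$ contains a complemented copy of $(c_0)_p$. If $X$ is compact, then $C(X)$ is not Grothendieck.*

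*Proof.* Take disjointly supported $\pi_n$ from Corollary 1. As shown there, $\pi_n(f)\to f(p)$ for every bounded continuous $f$ on $X$.

If $X$ is compact, the sequence $\pi_n-\delta_p$ is therefore weak\* null in $C(X)^*$. It is not weakly null, since the bounded functional $\mu\mapsto\mu(\{p\})$ equals $-1$ on every term.

For the first assertion we use the standard construction with disjoint bump functions (cf. [KŚ]). By regularity, each $x\in\omega$ has an open neighbourhood $V_x$ in $X$ with $\overline{V_x}\cap N_F=\{x\}$. The sets $U_x=V_x\setminus\bigcup_{y<x}\overline{V_y}$ are pairwise disjoint open neighbourhoods of the points $x\in\omega$, and none contains $p$.

Choose continuous $g_n\colon X\to[0,1]$ equal to $1$ on $\operatorname{supp}\pi_n$ and to $0$ outside $\bigcup\{U_x:x\in\operatorname{supp}\pi_n\}$. Define linear maps $T\colon C_p^*(X)\to(c_0)_p$ and $S\colon(c_0)_p\to C_p^*(X)$ by
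$$
Tf=\big(\pi_n(f)-f(p)\big)_n,\qquad Sa=\sum_na_ng_n .
$$
Each coordinate of $T$ is a finite combination of evaluations, so $T$ is continuous. At each point of $X$ at most one $g_n$ is non-zero. Hence the series converges uniformly, and $S$ is continuous for the pointwise topologies. Finally, $TS$ is the identity, so $ST$ is a continuous projection onto a copy of $(c_0)_p$. ∎
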